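\documentclass[10pt,reqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stability up to the boundary for an inverse problem in
soil-structure interaction with arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

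\begin{abstract}
A clamped thin plate rests on a Winkler soil and carries a point load. We study the recovery of the subgrade coefficient from the deflection. For any strongly convex $W^{2,\infty}$ elasticity tensor and any Lipschitz domain, we prove logarithmic stability in the whole domain. The estimate is of H\"older type if the characteristic roots are double and the boundary is $C^{1,\alpha}$. H\"older stability fails for every smooth tensor whose roots are simple at some point, and it fails for an isotropic plate on a suitable $C^1$ domain.
\end{abstract}

\section{Introduction}

In the design of a slab foundation the soil is often replaced, following Winkler \cite{Win}, by independent vertical springs. Their stiffness $k\ge0$ varies from place to place, and under an existing building it has to be inferred from the response of the slab. We model the slab as a Kirchhoff--Love plate with middle surface $\Omega\subset\R^2$, thickness $h$ and elasticity tensor $\mathbb C$, and we put $\PP=\frac{h^3}{12}\mathbb C$. If the edge is clamped and a force $f>0$ acts at $P_0\in\Omega$, the deflection solves
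\begin{equation}\label{bvp}
\begin{cases}
\divrg(\divrg(\PP\nabla^2w))+kw=f\delta_{P_0}&\text{in }\Omega,\\
w=\partial_nw=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The inverse problem is to find $k$ from $w$.

Alessandrini, Morassi, Rosset and Vessella \cite{AMRV} proved that, for coefficients bounded in $L^\infty\cap H^s$, the bound $\|w_1-w_2\|_{L^2(\Omega)}\le\epsilon f$ implies
\begin{equation}\label{old}
\|k_1-k_2\|_{L^2(\Omega_\sigma)}\le C\epsilon^\beta,\qquad \Omega_\sigma=\{x\in\Omega:\dist(x,\partial\Omega)>\sigma\},
\end{equation}
where both $C$ and $\beta$ depend on $\sigma>0$. They assume that $\PP\in W^{2,\infty}\cap H^{2+s}$ and that the discriminant $\cD$ of the characteristic polynomial vanishes identically. The last condition holds for isotropic materials, but it is exceptional even among orthotropic ones, see \cite[Section 3]{MRV11}. An analogue of \eqref{old} for isotropic nanoplates was obtained in \cite{AMRSV}.

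It is natural to ask whether \eqref{old} holds with $\sigma=0$, and whether it holds without the condition on $\cD$. We answer both questions. Our main result, Theorem \ref{main}, states that for every $\PP\in W^{2,\infty}$ and every Lipschitz domain
\[
\|k_1-k_2\|_{L^2(\Omega)}\le C|\log\epsilon|^{-\beta},
\]
and that
\[
\|k_1-k_2\|_{L^2(\Omega)}\le C\epsilon^{\beta}\qquad\text{if }\cD\equiv0\text{ and }\partial\Omega\in C^{1,\alpha}.
\]
For every smooth tensor with $\cD\not\equiv0$, the logarithmic rate is optimal up to the value of $\beta$, even in the interior (Theorem \ref{aniso}). In the H\"older estimate, $C^{1,\alpha}$ cannot be replaced by $C^1$ (Theorem \ref{rough}).

As in \cite{Al,AMRV}, the difficulty is to bound the measure of the set where $|w|$ is small. Three spheres inequalities for plates were proved in \cite{MRV11} when $\cD$ vanishes everywhere or nowhere, and unique continuation for a general tensor is recorded there as an open question. Qualitative results on planar operators with nonsmooth double roots go back to Watanabe \cite{Wa}. Proposition \ref{small} gives quantitative unique continuation from sets of positive measure with no condition on $\cD$. The corresponding second order theory \cite{LM} rests on the almost monotonicity of the doubling index, which is not available here. We combine instead the similarity principle of Bers and Vekua \cite{Ve} with the Krylov--Safonov method, in the form given in \cite{CC}.

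The second tool is a doubling inequality at a $C^{1,\alpha}$ boundary (Proposition \ref{doub}). Boundary estimates of this kind were known for isotropic plates with $C^4$ coefficients and $C^{6,\alpha}$ boundary \cite{ARV,MRV20}, and for clamped eigenfunctions in smooth domains \cite{LTY}. As in \cite{LNW,LTY}, we first prove a rough lower bound and then improve it by an estimate with power weights. A weight corrected by the distance from the boundary also appears in \cite{LTY}.

Theorem \ref{aniso} builds on Alinhac's discovery \cite{Ali} that simple nonconjugate roots allow solutions with a zero of infinite order; see also \cite{CK}. Here the solution must in addition be real and solve \eqref{bvp} with $k\ge0$. Theorem \ref{rough} uses the familiar idea of passing from one homogeneous solution to the next, as in \cite{Me}. We produce the transitions by varying the opening of a corner.

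Section \ref{direct} fixes the notation and collects facts on the direct problem. Section \ref{inverse} contains the statements and the proof of stability. The examples are constructed in Section \ref{examples}.

\section{The direct problem}\label{direct}

\subsection{Notation}

We write $B_r(x)$ for open discs, $B_r=B_r(0)$, and $tB$ for the concentric dilate of a disc $B$. Polar coordinates are $(r,\vartheta)$. The length $\rho_0$ of \cite{AMRV} is our unit of length. Thus $\partial\Omega$ is Lipschitz, or $C^{1,\alpha}$, with constant $M_0$ if, in the unit disc around each boundary point, $\Omega$ is in suitable cartesian coordinates the epigraph of a function whose norm in that class is at most $M_0$. For $0<s<1$ we set
\[
[u]_s^2=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\,dx\,dy .
\]
The positive constants $c,C$ may change from line to line, and $X\simeq Y$ means $cY\le X\le CY$. Auxiliary symbols introduced in a proof are local to it.

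\subsection{Formulation of the direct problem}

Let $\Omega$ be a bounded Lipschitz domain with constant $M_0$ and $|\Omega|\le M_1$. We assume
\begin{gather}
P_{ijlm}=P_{lmij}=P_{jilm},\qquad \PP A\cdot A\ge\xi_0|A|^2,\qquad\|\PP\|_{W^{2,\infty}(\Omega)}\le M_2,\label{hypP}\\
0\le k\le\overline k,\qquad\dist(P_0,\partial\Omega)\ge d_0,\label{hypk}
\end{gather}
where $A$ is any symmetric matrix and $\xi_0,d_0>0$. Put $Lu=\divrg(\divrg(\PP\nabla^2u))$. By linearity we take $f=1$. We denote by $w=w_k\in H^2_0(\Omega)$ the solution of \eqref{bvp}, extended by zero.

\begin{prop}[{\cite[Proposition 2.2 and Lemma 3.3]{AMRV}}]\label{basic}
There are $C,c>0$ and $\overline\sigma\in(0,d_0/4]$, depending only on the constants above, such that $\|w\|_{H^2(\Omega)}+\|w\|_{C^{0,1/2}(\overline\Omega)}\le C$ and $w\ge c$ in $B_{2\overline\sigma}(P_0)$.
\end{prop}

By a \emph{solution} we mean a real weak solution of $(L+k)u=0$. Solutions belong to $W^{4,4}_{\rm loc}$. For a solution in $B_{2r}$, $r\le1$, interior regularity gives
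\begin{equation}\label{int}
\|u(r\,\cdot)\|_{C^{3,1/2}(\overline B_1)}\le C\sup_{B_{2r}}|u|.
\end{equation}
If $P_0\notin B_{2r}(x)$, Caccioppoli's inequality gives, also when this disc meets $\partial\Omega$,
\begin{equation}\label{cacc}
c\|w(x+r\,\cdot)\|_{C^{0,1/2}(\overline B_1)}\le\|w(x+r\,\cdot)\|_{H^2(B_1)}\le C\|w(x+r\,\cdot)\|_{L^2(B_2)}.
\end{equation}
The local assumptions on $\PP$ and $k$ are preserved by $u\mapsto u(x_0+\theta\,\cdot)$ for $\theta\le1$, and, with other constants, by linear changes of variables.

The principal symbol of $L$ is $p(x,\xi)=\PP(\xi\otimes\xi)\cdot(\xi\otimes\xi)$. Two roots of $p(x,1,\cdot)$ lie in a fixed compact convex subset $\mathcal K$ of the upper half-plane, and the others are their conjugates. Writing the first two as $m\pm\sqrt a$, we have
\begin{equation}\label{fact}
p=P_{2222}\,q\,\overline q,\qquad q=(\xi_2-m\xi_1)^2-a\xi_1^2 .
\end{equation}
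The functions $m$ and $a$ are symmetric in a pair of roots which is separated from the other pair. Hence they depend analytically on $\PP$ and are bounded in $W^{2,\infty}$. We denote by $\cD(x)$ the modulus of the discriminant of $p(x,1,\cdot)$. Up to a constant factor this is the function used in \cite{AMRV}. It vanishes exactly where $a$ does, and its vanishing is independent of the coordinates.

\section{The inverse problem}\label{inverse}

On the unknown coefficient we make the same assumption as \cite{AMRV}: for some $s\in(0,1)$,
\begin{equation}\label{hyps}
[k]_s\le\overline k .
\end{equation}
The \emph{a priori data} are $M_0,M_1,M_2,\xi_0,d_0,\overline k,s$, together with $\alpha$ when the boundary is assumed to be $C^{1,\alpha}$. In this section constants depend only on these data, unless we say otherwise.

\begin{theo}\label{main}
Let $\Omega$, $\PP$, $P_0$ be as in Section \ref{direct}, and let $k_1,k_2$ satisfy \eqref{hypk} and \eqref{hyps}. Suppose that $\|w_{k_1}-w_{k_2}\|_{L^2(\Omega)}\le\epsilon$ with $0<\epsilon\le1/2$. Then
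\begin{equation}\label{log}
\|k_1-k_2\|_{L^2(\Omega)}\le C|\log\epsilon|^{-\beta}.
\end{equation}
If moreover $\cD\equiv0$ and $\partial\Omega$ is $C^{1,\alpha}$ with constant $M_0$ for some $\alpha\in(0,1)$, then
\begin{equation}\label{hol}
\|k_1-k_2\|_{L^2(\Omega)}\le C\epsilon^{\beta}.
\end{equation}
The constants $C,\beta>0$ depend only on the a priori data.
\end{theo}

\begin{theo}\label{aniso}
Let $\Omega$ be a bounded Lipschitz domain, $P_0\in\Omega$, and let $\PP\in C^\infty(\overline\Omega)$ satisfy \eqref{hypP}. Suppose that $\cD(x_0)\ne0$ at some $x_0\in\Omega\setminus\{P_0\}$. Then there are a nonnegative $k\in C^\infty(\overline\Omega)$ and $b,c,C>0$, depending on $\Omega,\PP,P_0,x_0$, such that
\begin{equation}\label{flat}
|w_k(x)|\le C\exp(-c|x-x_0|^{-b}).
\end{equation}
Moreover, there are smooth nonnegative $k_n\ne k$, bounded in $C^1(\overline\Omega)$ and equal to $k$ outside discs shrinking to $x_0$, such that
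\[
\|k_n-k\|_{L^2(\Omega)}\ge c\,\big|\log\|w_{k_n}-w_k\|_{L^2(\Omega)}\big|^{-2/b}.
\]
\end{theo}

\begin{theo}\label{rough}
Let $L=\Delta^2$. There are a bounded $C^1$ domain $\Omega$, a point $P_0\in\Omega$, and smooth positive coefficients $k$ and $k_n\neq k$, bounded in $C^1(\overline\Omega)$, such that for every $\beta>0$
\[
\|w_{k_n}-w_k\|_{L^2(\Omega)}^\beta=o\big(\|k_n-k\|_{L^2(\Omega)}\big)\qquad\text{as }n\to\infty.
\]
\end{theo}

\begin{rem}
Thus one measurement determines $k$ for every tensor. For a smooth tensor on a $C^{1,\alpha}$ domain, H\"older stability holds for all $\overline k$ if and only if $\cD\equiv0$. We do not determine the best exponents $\beta$, nor the best modulus of continuity when $\cD\equiv0$ and the boundary is merely Lipschitz.
\end{rem}

The proof of Theorem \ref{main} needs two estimates of unique continuation, which we establish first.

\subsection{Propagation of smallness for an arbitrary tensor}

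For a Lipschitz function $\lambda$ with values in $\mathcal K$, let
\[
X_\lambda=\partial_2-\lambda\partial_1,\qquad A_\lambda\xi\cdot\xi=\frac{|\xi_2-\lambda\xi_1|^2}{\im\lambda},\qquad\cL_\lambda=\divrg(A_\lambda\nabla\,\cdot\,).
\]
The real symmetric matrices $A_\lambda$ are uniformly elliptic. We use the similarity principle in the following form.

\begin{lem}\label{sim}
There is $c_*>0$ with the following property. Let $Q$ be a disc of radius $r$, and let the complex function $u\in W^{1,4}(Q)$ have no zeros in the open set $O\subset Q$. If
\[
r\|\nabla\lambda\|_{L^\infty(Q)}+r^{1/2}\|X_\lambda u/u\|_{L^4(O)}\le c_*,
\]
then there is a real $\omega\in C(\overline Q)$ with $|\omega|\le1$ and $\cL_\lambda(\log|u|+\omega)=0$ in $O$.
\end{lem}

\begin{proof}
Scale to $Q=B_1$. The Cauchy transform gives a bounded right inverse $L^4(Q)\to W^{1,4}(Q)$ of $X_{\lambda(0)}$. A Neumann series then yields $z$ with $X_\lambda z=-\mathbf 1_OX_\lambda u/u$ and $|z|\le Cc_*\le1$. Local logarithms of $ue^z$ in $O$ are annihilated by $X_\lambda$. Eliminating their imaginary parts, we obtain the claim with $\omega=\re z$.
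\end{proof}

Let $Ju=(u,\nabla u,\nabla^2u,\nabla^3u)$.

\begin{lem}\label{growth}
There are $R_0\in(0,1)$ and $C_0>1$ with the following property. Let $u$ be a solution in $B_{4R}$, $R\le R_0$, with $|Ju|\le1$ in $B_{4R}$ and $\max_{\overline B_{2R}}|Ju|\ge e^{-t}$ for some $t\ge1$. Then
\[
|\{x\in B_R:|Ju|\ge e^{-C_0t}\}|\ge cR^2 .
\]
\end{lem}

\begin{proof}
We may assume that $\PP,k,u$ are smooth, as long as no further norm enters the constants. Indeed, mollify the coefficients and solve the Dirichlet problem with the data of $u$ in a slightly smaller disc. The solutions tend to $u$ in $H^2$, hence in $C^3(\overline B_{7R/2})$ by \eqref{int}, and only this disc is used below.

\emph{Step 1. A first order system.} Let $v_1,v_2$ be obtained by applying to $u$ the operators $\xi_1\overline q$ and $(\xi_2-m\xi_1)\overline q$, with $\xi$ replaced by $\nabla$ and the coefficients on the left. Let $v_3,\dots,v_8$ be the derivatives of $u$ of order at most two, and $V=(v_j)$. Since $q$ and $\overline q$ are uniformly coprime, the forms $\xi_iq,\xi_i\overline q$ are a basis of the cubic forms, with uniform bounds. As $u$ is real, $|V|\simeq|Ju|$. By \eqref{fact} and the equation,
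\begin{equation}\label{sys}
|X_mv_1-\partial_1v_2|+|X_mv_2-a\partial_1v_1|+\sum_{j\ge3}|X_mv_j|\le C|V|.
\end{equation}
We prove the statement for any such $V$ in place of $Ju$. Inequality \eqref{sys} and the bounds on $m,a$ are preserved by $V\mapsto V(\theta\,\cdot)$, $\theta\le1$. So we may take $R=R_0$. This number is fixed in Step 5, and the constants in Steps 2--4 do not depend on it.

\emph{Step 2. Local diagonalization.} For a large parameter $\tau$ put
\begin{gather*}
\delta_0=(|\nabla a|/\tau)^{1/3}+\tau^{-1/2},\qquad\delta=|a|^{1/2}+\delta_0,\qquad g=1+|\nabla a|/\delta,\\
\ell=(\tau g)^{-1/2},\qquad\cN=|v_2|+\delta\sum_{j\ne2}|v_j| .
\end{gather*}
Then $g\le2\tau\delta^2$ and $g\le C\tau^{1/2}$. Where $|a|\le\delta_0^2$ we also have $\tau\delta^2\le64g$, as one sees by distinguishing which term of $\delta_0$ is larger. Hence
\begin{equation}\label{scales}
\ell g\le2\delta,\qquad c\tau^{-3/4}\le\ell\le\tau^{-1/2},\qquad\ell\tau\delta\le8\ \text{ where }|a|\le\delta_0^2 .
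\end{equation}
Also $c\tau^{-1/2}|V|\le c\delta|V|\le\cN\le C|V|$.

Let $Q_y=B_{\eta\ell(y)}(y)$ for $y\in\overline B_{3R}$, with $\eta$ a small constant. On $2Q_y$ the oscillation of $\nabla a$ is at most $C\eta\tau^{-1/2}$. By \eqref{scales}, that of $a$ is at most $C\eta\delta(y)^2$. Thus $\delta\simeq\delta(y)$ and $g\simeq g(y)$ on $2Q_y$. We define functions $u_j,\lambda_j$ there. For $j\ge3$ let $u_j=\delta(y)v_j$ and $\lambda_j=m$, so that $|X_mu_j|\le C\cN$. For $j=1,2$ there are two cases.

(a) If $|a(y)|>\delta_0(y)^2$, then $a$ has a smooth square root $\mu$ on $2Q_y$, with $|\mu|\simeq\delta$ and $|\nabla\mu|\le Cg$. Put $u_{1,2}=v_2\pm\mu v_1$ and $\lambda_{1,2}=m\pm\mu$. By \eqref{sys},
\[
|X_{\lambda_j}u_j|\le Cg|V|\le C\cN/\ell .
\]

(b) Otherwise put $u_1=\delta(y)v_1$, $u_2=v_2$ and $\lambda_{1,2}=m$. Then $U=(u_1,u_2)$ satisfies
\[
|X_mU|\le C\delta|\nabla U|+C\cN/\delta,\qquad\delta\le C\tau^{-1/3}.
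\]
For large $\tau$ the first term is absorbed in the interior $L^4$ estimate for $X_m$. So for discs $B$ of radius $1/(4\tau)$ meeting $Q_y$,
\begin{equation}\label{L4}
\|\nabla U\|_{L^4(B)}\le C\tau^{1/2}\sup_{2B}\cN .
\end{equation}

In both cases $\cN/C_1\le\max_j|u_j|\le C_1\cN$, with $C_1$ independent of $\eta$. Put $C_2=1+\log C_1$, $K=e^{4C_2+2}$, and
\[
O_{y,j}=\Big\{x\in Q_y:\ \max_{\overline B_{1/\tau}(x)}\cN<K\cN(x),\quad\cN(x)<K|u_j(x)|\Big\}.
\]
In case (b), cover $Q_y$ by $C(\eta\ell\tau)^2$ discs $B$. Since $\sup_{2B}\cN\le K\cN$ on $B\cap O_{y,j}$, \eqref{L4} gives $\|\nabla U/\cN\|_{L^4(O_{y,j})}\le CK\tau(\eta\ell)^{1/2}$. By \eqref{scales}, in all cases
\[
\eta\ell\|\nabla\lambda_j\|_{L^\infty(Q_y)}+(\eta\ell)^{1/2}\|X_{\lambda_j}u_j/u_j\|_{L^4(O_{y,j})}\le CK^2\eta .
\]
We fix $\eta$ so that Lemma \ref{sim} applies, and call $\omega_{y,j}$ the functions it provides.

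\emph{Step 3. A substitute for $\log\cN$.} Choose finitely many $y$ such that the discs $\frac12Q_y$ cover $\overline B_{3R}$. Set
\[
\Phi_{y,j}=\log|u_j|+\omega_{y,j}-4C_2\frac{|x-y|^2}{(\eta\ell(y))^2}\quad\text{on }\overline Q_y,\qquad\Phi=\max\Phi_{y,j},
\]
the maximum being over the functions defined at the given point. Then $\Phi$ is upper semicontinuous, and $\log\cN-2C_2\le\Phi\le\log\cN+C_2$ on $\overline B_{3R}$. On $\partial Q_y$ we have $\Phi_{y,j}\le\log\cN-3C_2$.

Let $\Psi\in C^2$ satisfy $|\nabla\Psi|\le\tau$, and suppose that $\Phi+\Psi$ attains a finite maximum over $\overline B_{3R}$ at $x\in B_{5R/2}$. Take $(y,j)$ with $\Phi(x)=\Phi_{y,j}(x)$. The bounds just stated and the choice of $K$ show that $x\in O_{y,j}$. So $\Phi_{y,j}$ is smooth near $x$, and $|\nabla\Phi_{y,j}(x)|\le\tau$. For large $\tau$ the quadratic term has gradient at most $\tau$ and Hessian at most $C\tau g$. Since $\cL_{\lambda_j}(\log|u_j|+\omega_{y,j})=0$ and $|\nabla A_{\lambda_j}|\le Cg$, we get
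\begin{equation}\label{subsol}
A_{\lambda_j}\cdot\nabla^2\Phi_{y,j}\ge-C_3\tau g\qquad\text{at }x.
\end{equation}

\emph{Step 4. Compensation of $g$.} We claim that for every $\varepsilon>0$ there is $\varphi\in C^2(\overline B_{3R})$ with
\begin{equation}\label{corr}
\varphi(0)=0,\qquad|\nabla\varphi|\le\varepsilon,\qquad A_\lambda\cdot\nabla^2\varphi\ge g-C_\varepsilon\quad\text{for all }\lambda\in\mathcal K,
\end{equation}
where $C_\varepsilon$ is independent of $\tau$ and $R$.

For $\theta\in(0,1)$ let $E=\{x\in\overline B_{3R}:|a|+1/\tau\le\theta|\nabla a|^2\}$. Since $\delta^2\ge|a|+1/\tau$, we have $g\le1+\theta^{-1/2}$ off $E$. As $\nabla a$ is Lipschitz, Vitali's lemma covers $E$ by finitely many discs $D_i=B_{c\rho_i}(x_i)$, with $x_i\in E$ and $\rho_i=|\nabla a(x_i)|$, whose doubles have bounded overlap. We take $c$ so small that $|\nabla a-\nabla a(x_i)|\le\rho_i/50$ and $|a|\le2\rho_i^2$ on $2D_i\cap\overline B_{3R}$. On this set one of $\re a,\im a$, which we call $a_i$, satisfies $|\nabla a_i|\ge\rho_i/2$.

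Let $\chi_i\in C_c^\infty(2D_i)$ be standard cutoffs equal to $1$ on $D_i$. Let $\chi$ be a cutoff equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define
\[
F_i''(z)=\frac{\chi(z/\theta)}{(|z|+\tau^{-1}\rho_i^{-2})^{1/2}},\quad F_i(0)=F_i'(0)=0,\qquad\varphi_0=\sum_i\chi_i\rho_i^2F_i(a_i/\rho_i^2).
\]
On $[-2,2]$ we have $|F_i|+|F_i'|\le C\theta^{1/2}$. Therefore $|\nabla\varphi_0|\le C\theta^{1/2}$ and
\[
\nabla^2\varphi_0=\sum_i\chi_iF_i''(a_i/\rho_i^2)\,\rho_i^{-2}\,\nabla a_i\otimes\nabla a_i+O(\theta^{1/2}).
\]
Each term of the sum is nonnegative. On $E\cap D_i$ we have $F_i''(a_i/\rho_i^2)\ge\rho_i(|a|+1/\tau)^{-1/2}\ge c(g-1)$. Thus $\varphi=C(\varphi_0-\varphi_0(0))$ satisfies \eqref{corr} for small $\theta$.

\emph{Step 5. The contact set.} Fix $\psi\in C^2(\overline B_3)$ with $\psi\ge6$ on $\overline B_2$, $\psi\le0$ for $|x|\ge5/2$, and $A_\lambda\cdot\nabla^2\psi\ge1$ for $|x|\ge1$ and all $\lambda\in\mathcal K$. For $|x|\ge1$ one can take $C(|x|^{-n}-(5/2)^{-n})$ with $n$ large. Let $\Lambda=1+\max|\nabla\psi|$ and $\varepsilon=1/(3C_3\Lambda)$, and fix $R=R_0$ with $C_3C_\varepsilon\Lambda R\le1/2$. For a large constant $C_4$ put $T=C_4t$, $\tau=\Lambda T/R$, and
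\[
\Psi_\xi=T\psi(x/R)+C_3\tau\varphi-\xi\cdot x,\qquad|\xi|\le T/(3R).
\]
Then $|\nabla\Psi_\xi|\le\tau$, and each of the last two terms is at most $T$ in modulus. By the hypotheses,
\[
\max(\Phi+\Psi_\xi)\ge4T-t-\tfrac12\log\tau-C\ge3T,
\]
whereas $\Phi+\Psi_\xi\le2T+C<3T$ for $|x|\ge5R/2$.

Let $\Sigma$ be the compact set of all maximum points, as $\xi$ varies. At $x\in\Sigma$ take $(y,j)$ as in Step 3, and let $H=\nabla^2(\Phi_{y,j}+\Psi_0)(x)$. Then $H\le0$, and by \eqref{subsol} and \eqref{corr}
\[
A_{\lambda_j}\cdot H\ge TR^{-2}\big(A_{\lambda_j}\cdot(\nabla^2\psi)(x/R)-\tfrac12\big).
\]
It follows that $x\in B_R$ and $|H|\le CTR^{-2}$. Moreover $\xi=\nabla(\Phi_{y,j}+\Psi_0)(x)$. Split $\Sigma$ into finitely many Borel sets according to the first maximizing index $(y,j)$, and apply the area formula on each. This gives $(T/R)^2\le C(TR^{-2})^2|\Sigma|$, that is, $|\Sigma|\ge cR^2$. On $\Sigma$ we have $\Phi\ge-CT$, hence $|V|\ge e^{-C_0t}$.
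\end{proof}

\begin{prop}[Propagation of smallness from measurable sets]\label{small}
There is $\gamma\in(0,1)$ with the following property. Let $u$ be a solution in $B_{8R}$, $R\le R_0$, with $|u|\le1$ in $B_{8R}$ and $\sup_{B_{2R}}|u|\ge e^{-N}$, $N\ge1$. Then
\begin{equation}\label{meas}
|\{x\in B_R:|u|<e^{-t}\}|\le C(N/t)^\gamma R^2\qquad\text{for all }t>0.
\end{equation}
In particular $\sup_{B_R}|u|\ge e^{-CN}$. A solution in a connected open set which vanishes on a set of positive measure vanishes identically.
\end{prop}

\begin{proof}
By dilation we take $R=R_0$. By \eqref{int}, after dividing $u$ by a constant and adjusting $N$, we have $|Ju|\le1$ in $B_{4R}$. For $j\ge1$ let $E_j=\{x\in B_R:|Ju|<\exp(-C_0^jN)\}$. Lemma \ref{growth} shows that $E_1\ne B_R$.

For $x\in E_j$, let $B$ be the largest of the discs $B_{\theta R}((1-\theta)x)$, $0<\theta\le1$, contained in $E_j$. Then $x\in B$, $4B\subset B_{4R}$, and $\max_{\overline B}|Ju|\ge\exp(-C_0^jN)$. By Lemma \ref{growth}, $|B\setminus E_{j+1}|\ge c|B|$. Vitali's lemma gives $|E_{j+1}|\le(1-c)|E_j|$. This proves \eqref{meas} with $Ju$ in place of $u$.

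If $F$ is bounded in $C^{1,1/2}(B_{2R})$ and $0<\theta<1$, then
\[
|\{x\in B_R:|F|<\theta^4,\ |\partial_iF|\ge\theta\}|\le C\theta .
\]
Indeed, on each square of side $c\theta^2$ meeting this set we have $|\partial_iF|\ge\theta/2$, so the set fills at most a fraction $C\theta$ of the square. Suppose now that $|u|<\theta^{64}$ at a point where some component of $Ju$ has modulus at least $\theta$. Put $\theta_j=\theta^{4^{3-j}}$, and take the least $j$ for which a derivative of order $j$ has modulus at least $\theta_j$. Then $j\geq1$, and the point belongs to a set of the above type, with parameter $\theta_j$ and with $F$ a derivative of order $j-1$. So
\[
|\{|u|<\theta^{64}\}\cap B_R|\le|\{|Ju|<C\theta\}\cap B_R|+C\theta,
\]
and \eqref{meas} follows. The remaining claims follow by taking $t=CN$ and $t\to\infty$.
\end{proof}

We apply this to $w$. For $x\in\Omega\setminus B_{\overline\sigma}(P_0)$, let $B^x$ be the disc with centre $x$ and radius $r_x=c\dist(x,\partial\Omega\cup\{P_0\})$, where $c\le1/20$ is so small that $r_x\le R_0$. Given $\Lambda$, put $N(B)=1+\log(\Lambda/\sup_B|w|)$. By Proposition \ref{small},
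\begin{equation}\label{step}
N(B^y)\le CN(B^x)\qquad\text{if }B^x\subset2B^y\text{ and }\sup_{8B^y}|w|\le\Lambda .
\end{equation}
Take $\Lambda=\sup_\Omega|w|$. Since $\Omega$ is Lipschitz, any $B^x$ is reached in at most $C\log(2/r_x)$ such steps from a disc centred in $B_{2\overline\sigma}(P_0)$. By Proposition \ref{basic},
\begin{equation}\label{chain}
N(B^x)\le Cr_x^{-C}.
\end{equation}
Cover $\Omega_r\setminus B_{\overline\sigma}(P_0)$ by discs $B^x$ with bounded overlap, and recall that $|\Omega\setminus\Omega_r|\le Cr$. For large $t$, \eqref{meas} bounds the measure of $\{|w|<e^{-t}\}\cap\Omega$ by $Cr+Cr^{-C}t^{-\gamma}$. Optimizing in $r$, we find $\gamma_1>0$ with
\begin{equation}\label{sublog}
|\{x\in\Omega:|w|<e^{-t}\}|\le Ct^{-\gamma_1}\qquad\text{for all }t>0.
\end{equation}

\subsection{Doubling at the boundary}

In this subsection $\cD\equiv0$ and $\partial\Omega$ is $C^{1,\alpha}$. We place the origin at an arbitrary boundary point and set $S(r)=\sup_{B_r}|w|$.

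\begin{prop}[Doubling inequality]\label{doub}
There is $N$ such that $S(2r)\le CS(r)$ and $S(r)\ge cr^N$ for $0<r\le c$.
\end{prop}

Write $A=A_m$ and $\cL=\cL_m$. By \eqref{fact}, $p=b(A\xi\cdot\xi)^2$ with $b\simeq1$ bounded in $W^{2,\infty}$. A linear change of variables does not affect the statement, so we assume that $A(0)=I$ and that the inner normal at $0$ is $e_2$.

Let $x_2=\phi(x_1)$ describe the boundary. Solve $\cL d=0$ in $\Omega\cap B_{2R_1}$, $R_1$ small, with boundary values $x_2-\phi(x_1)$. The $C^{1,\alpha}$ estimates of \cite[Section 8.11]{GT} give $\nabla d=e_2+O(R_1^\alpha)$ in $\Omega\cap B_{R_1}$. We multiply $d$ by a constant so that $\nabla d(0)=e_2$. Using also the interior Schauder estimates, we have in $\Omega\cap B_{R_1}$
\begin{equation}\label{d}
\|d\|_{C^{1,\alpha}}\le C,\qquad|\nabla d|\simeq1,\qquad d\simeq\dist(\cdot,\partial\Omega),\qquad|\nabla^2d|\le Cd^{\alpha-1}.
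\end{equation}
We work in this set from now on. Put $v=A\cdot\nabla^2w$ and
\[
\cN=|w|+d|\nabla w|+d^2|\nabla^2w|+d^3|\nabla v|.
\]

\begin{lem}\label{maxp}
There are a small $\eta>0$ and $K\ge3$ with the following property. If $\psi\in C^2$ and $\cL\psi\le0$ on $\overline Q$, where $Q=B_{\eta d(y)}(y)$, then $\cN d^{-K}e^{-\psi}$ cannot attain a positive maximum over $\overline Q$ at $y$.
\end{lem}

\begin{proof}
The tensor $\PP-bA\otimes A$ has the symmetries in \eqref{hypP}, and its full symmetrization is zero. By those symmetries, its symmetrization in any three indices is zero too. So the associated operator has no terms of order four or three, and the equation gives $|A\cdot\nabla^2v|\le C(|\nabla v|+|\nabla^2w|+|w|)$. Let $\delta=d(y)$ and
\[
U=\big(w,\ \delta\nabla w,\ \delta^2v,\ \delta^2(w_{22}-2\overline mw_{12}+\overline m^2w_{11}),\ \delta^3(v_2-\overline mv_1)\big),
\]
where subscripts denote derivatives. Since $|\xi_2-m\xi_1|^2=(\im m)A\xi\cdot\xi$, we have $|U|\simeq\cN$ and $|X_mU|\le C\cN/\delta$ in $Q$.

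Suppose that the maximum is attained at $y$. Then $\cN\le e^\Theta$ in $Q$, with equality at $y$, where $\Theta=\psi+K\log d+\text{const}$. Some component $u$ of $U$ satisfies $|u|\le C_1e^\Theta$ in $Q$ and $|u(y)|\ge e^{\Theta(y)}/C_1$. Let $O=\{x\in Q:|u|>e^{\Theta-3}/C_1\}$. On $O$ we have $|X_mu/u|\le C/\delta$, so Lemma \ref{sim} applies for a small $\eta$ independent of $K$. Since $\cL\Theta\le-cK\delta^{-2}$, for large $K$ the function
\[
\log|u|+\omega-\Theta-(2\log C_1+3)|x-y|^2/(\eta\delta)^2
\]
is a subsolution of $\cL$ in $O$. It is at least $-\log C_1-1$ at $y$ and at most $-\log C_1-2$ on $\partial O$. This contradicts the maximum principle.
\end{proof}

We shall use twice the following identities. If $W=0$ on $\{x_2=0\}$ and $GW=2\partial_2W-x_2\Delta W$, then
\begin{equation}\label{G}
\Delta GW=-x_2\Delta^2W,\qquad GW=2\partial_2W\ \text{ and }\ \partial_2GW=\Delta W\ \text{ on }\{x_2=0\}.
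\end{equation}

\begin{lem}\label{subexp}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that $S(r)\ge\exp(-C_\varepsilon r^{-\varepsilon})$ for $r\le R_1$.
\end{lem}

\begin{proof}
Let $\psi_\theta=-|x|^{-\varepsilon}(1+\theta d/|x|)$. We have $\Delta|x|^{-\varepsilon}=\varepsilon^2|x|^{-2-\varepsilon}$, $A=I+O(|x|)$ and $\cL d=0$. On $\partial\Omega$ we have $Ax\cdot\nabla d=O(|x|^{1+\alpha})$. So we can fix $\theta_0$, and then $R$, depending on $\varepsilon$, such that for $0<|x|\le R$ and $0\le\theta\le2\theta_0$
\begin{gather}
\theta d\le|x|,\qquad\cL\psi_\theta\le-c|x|^{-2-\varepsilon}\qquad\text{in }\Omega,\label{w1}\\
A\nabla\psi_{\theta_0}\cdot\nabla d\le-c|x|^{-1-\varepsilon}\qquad\text{on }\partial\Omega.\label{w2}
\end{gather}
Constants in this proof may depend on $\varepsilon$.

If the lemma is false, there are a sequence $T\to\infty$, problems with the same a priori data, and radii $r=r_T$ with $S(r)\le\exp(-16Tr^{-\varepsilon})$. By \eqref{chain}, $r\to0$. Let $M$ be the maximum of $|w|e^{-T\psi_{\theta_0}}$ on $\overline\Omega\cap\{r/8\le|x|\le R\}$, attained at $x_T$. Applying \eqref{chain} to a disc of fixed size on which $|x|^{-\varepsilon}\ge17R^{-\varepsilon}$, we get $M\ge c\exp(17TR^{-\varepsilon})$. Hence, for large $T$ and $\theta\le2\theta_0$,
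\begin{equation}\label{ends}
|w|e^{-T\psi_\theta}<M\qquad\text{if }r/8\le|x|\le r\text{ or }R/8\le|x|\le R .
\end{equation}

Put $\ell(x)=|x|^{1+\varepsilon}/T$. Then $T|\nabla\psi_\theta|\le C/\ell$ and $T(\psi_{\theta_0}-\psi_{2\theta_0})=\theta_0d/\ell$. Consider
\[
Z=\cN(\ell/d)^Ke^{-T\psi_{2\theta_0}}\qquad\text{on }E=\{x\in\Omega:r/4\le|x|\le R/2,\ d\ge\ell\}.
\]
By \eqref{w1}, Lemma \ref{maxp} applies to $\psi=T\psi_{2\theta_0}-K\log\ell$. So $Z$ has a maximum point $y$ with $d(y)\le2\ell(y)$, or $|y|\le r/2$, or $|y|\ge R/4$. By \eqref{int} and $K\ge3$,
\[
Z(y)\le C\sup_{B_{c\ell(y)}(y)}|w|e^{-T\psi_{2\theta_0}}\le CM .
\]
The last inequality follows from the definition of $M$ in the first case, and from \eqref{ends} in the others. Thus $|w|e^{-T\psi_{\theta_0}}\le CM(d/\ell)^Ke^{-\theta_0d/\ell}$ on $E$. This forces $d(x_T)\le C\ell(x_T)$.

By \eqref{cacc}, a subsequence of the functions $w(x_T+\ell(x_T)x)/w(x_T)$ converges, locally uniformly and weakly in $H^2_{\rm loc}$, to some $W$ with $W(0)=1$. The limit solves $(A_\infty\cdot\nabla^2)^2W=0$ in a half-plane and is clamped on its edge. Here $A_\infty$ is a constant matrix. Moreover $|W|\le e^{\xi\cdot x}$, where $\xi=\lim T\ell\nabla\psi_{\theta_0}(x_T)$, and by \eqref{w2} the vector $A_\infty\xi$ points strictly out of the half-plane. After an affine change of variables, $W$ is a clamped biharmonic function in $\{x_2>0\}$. By elliptic regularity, $W$ and its derivatives are $O(e^{\xi_1x_1-cx_2})$.

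A harmonic function $H$ with such bounds which vanishes on $\{x_2=0\}$ is zero. To see this, reflect it oddly and apply Liouville's theorem to $e^{-\xi_1(x_1+ix_2)}(\partial_1H-i\partial_2H)$. By \eqref{G}, this applies successively to $GW$, $\Delta W$ and $W$. So $W=0$, a contradiction.
\end{proof}

For real $\nu$ we use the norms
\begin{equation}\label{norms}
\|z\|_\nu=\big\||x|^{-\nu-1}z\big\|_{L^2},\qquad\tn z_\nu=\|z\|_\nu+\|\nabla z\|_{\nu-1}+\|\nabla^2z\|_{\nu-2}.
\end{equation}
In the next lemma and proof they are taken over $\R^2_+=\{x_2>0\}$.

\begin{lem}\label{half}
Let $\nu\in\mathbb Z+\frac12$, and let $F\in H_0^2(\R^2_+)$ vanish near $0$ and near infinity. There is a solution of $\Delta^2\varphi=F$, clamped on $\{x_2=0\}\setminus\{0\}$, with $\tn\varphi_\nu\le(2+|\nu|)^C\tn F_{\nu-4}$. The constant $C$ is absolute.
\end{lem}

\begin{proof}
By density let $F\in C_c^\infty(\R^2_+)$. Conjugate by $r^\nu$, expand in $\sin j\vartheta$, and take the Fourier transform in $\log r$. Then $r^2\Delta$ becomes the multiplier $(\nu+i\eta)^2-j^2$, whose modulus is at least $c(1+\nu^2+\eta^2+j^2)/(1+\nu^2)$. So the Dirichlet problem for $\Delta$ is solvable with $\tn z_\nu\le(2+|\nu|)^C\|\Delta z\|_{\nu-2}$. Solve successively, with zero boundary values and with indices $\nu-1$, $\nu-2$, $\nu$,
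\[
\Delta g=-x_2F,\qquad\Delta z=F+\partial_2(x_2F),\qquad\Delta\varphi=z+\partial_2g .
\]
Then $\Delta^2\varphi=F$, and the bound holds. By \eqref{G}, $G\varphi-g$ is harmonic with zero Neumann data, and $\|G\varphi-g\|_{\nu-1}<\infty$. Its cosine coefficients are combinations of $r^{\pm j}$, or of $1$ and $\log r$, so they all vanish. Hence $2\partial_2\varphi=g=0$ on the boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doub}]
Let $u$ be $w$ written in the coordinates $(x_1,d(x))$, which we call $x$ again. It suffices to prove the claim with $S(r)=\sup_{B_r\cap\R^2_+}|u|$. Put $\mathcal Ez=|\nabla^2z|+|\nabla z|/x_2+|z|/x_2^2$. For clamped $z$, Hardy's inequality gives $\|\mathcal Ez\|_{\nu-2}\le C(1+\nu^2)\tn z_\nu$. By Hardy's inequality and \eqref{d}, the change of coordinates preserves clamped $H^2$ functions and Caccioppoli's inequality. Since $p(0,\xi)=b(0)|\xi|^4$, the equation gives
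\begin{equation}\label{pert}
\Big|\int\Delta u\,\Delta\varphi\Big|\le C\int|x|^\alpha\,\mathcal Eu\,\mathcal E\varphi
\end{equation}
for $\varphi\in H^2_0(\R^2_+)$ supported near $0$.

Let $N$ be a large half-integer, and let $0<r\le R$ with $R$ small. Let $\chi$ be a standard radial cutoff, equal to $1$ for $r/4\le|x|\le R/4$ and supported in $r/8\le|x|\le R/2$. Put
\[
Z=\tn{\chi u}_N,\qquad Y=r^{-N}S(r)+R^{-N}S(R).
\]
Caccioppoli's inequality on discs of radius $|x|/N$ gives
\[
Z\le CN^2\|\chi u\|_N+C^NY .
\]
Apply Lemma \ref{half} with $\nu=2-N$ and $F=|x|^{-2N-2}\chi u$. Then $\tn\varphi_{2-N}\le N^CZ$. We use \eqref{pert} with the test function $\chi\varphi$, and estimate by Caccioppoli's inequality the terms supported where $0<\chi<1$. This yields
\[
\|\chi u\|_N^2=\int\Delta(\chi u)\,\Delta\varphi\le N^CR^\alpha Z^2+C^NYZ .
\]
Take $R=N^{-K_1}$ with $K_1$ a large constant. The last two displays then give $Z\le C^NY$. By Sobolev's inequality on dyadic annuli,
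\begin{equation}\label{three}
\rho^{-N}S(\rho)\le C_5^N\big(r^{-N}S(r)+R^{-N}S(R)\big)\qquad\text{for }r\le\rho\le R,
\end{equation}
with $C_5\geq1$ independent of $N$.

Let $\rho_*=R/(3C_5)$. Lemma \ref{subexp} with $\varepsilon=1/(2K_1)$ gives $S(\rho_*)\ge e^{-C\sqrt N}$. So we can fix $N$ such that $S(\rho_*)\ge2\cdot3^{-N}\sup|w|$. Then \eqref{three} with $\rho=\rho_*$ shows that $R^{-N}S(R)\le r^{-N}S(r)$ for all $r\le\rho_*$, which is the lower bound. Inserting it in \eqref{three} with $\rho=2r$ gives the doubling inequality.
\end{proof}

\begin{prop}\label{neg}
There is $\gamma_2>0$ such that $\int_\Omega|w|^{-\gamma_2}\le C$.
\end{prop}

\begin{proof}
We first show that all the discs $B^x$ satisfy
\begin{equation}\label{whit}
\sup_{8B^x}|w|\le C\sup_{B^x}|w|,\qquad\sup_{B^x}|w|\ge cr_x^N .
\end{equation}
By \eqref{chain} we may assume that $\rho=2\dist(x,\partial\Omega)$ is small. Put the origin at a boundary point nearest to $x$. By \eqref{cacc} and doubling, $|w|\le C(\dist(\cdot,\partial\Omega)/\rho)^{1/2}S(\rho)$ in $B_\rho$. So $S(\rho)$ is attained at distance at least $c\rho$ from $\partial\Omega$. From that point we reach $B^x$ in a bounded number of steps \eqref{step}, with $\Lambda=S(C\rho)\le CS(\rho)$. Hence $\sup_{B^x}|w|\ge cS(C\rho)$, which gives \eqref{whit}.

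We now use the interior $A_p$ property, which holds when $\cD\equiv0$ (\cite[Propositions 3.4 and 3.5]{AMRV}, based on \cite{DLMRVW,LNW}). Applied in $2B$ together with \eqref{int}, it says the following. If $u\neq0$ is a solution in $8B$ and $\sup_{8B}|u|\le\Lambda\sup_B|u|$, then $\int_B|u|^{-\gamma}\le C|B|(\sup_B|u|)^{-\gamma}$ for $0<\gamma\le\gamma_0$, where $C$ and $\gamma_0$ depend also on $\Lambda$.

Sum this over a covering by discs $B^x$ with bounded overlap, and use Proposition \ref{basic} near $P_0$. For $\gamma_2=\min(\gamma_0,1/(2N))$ we obtain
\[
\int_\Omega|w|^{-\gamma_2}\le C+C\int_\Omega\dist(x,\partial\Omega)^{-1/2}\,dx\le C.\qedhere
\]
\end{proof}

\subsection{Proof of the stability estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w_i=w_{k_i}$. We have
\begin{equation}\label{diff}
(L+k_2)(w_1-w_2)=F,\qquad F=(k_2-k_1)w_1 .
\end{equation}
By \eqref{hyps} and Proposition \ref{basic}, $[F]_s\le C$ and $\|F\|_{L^2(\Omega\setminus\Omega_r)}\le Cr$. Let $F_r$ be the mollification of $F$ at scale $r\le1$. Then $\|F-F_r\|_{L^2(\Omega_r)}\le Cr^s$. By \eqref{diff}, $|\int F\varphi|\le C\epsilon\|\varphi\|_{H^4}$ for $\varphi\in C_c^\infty(\Omega)$, so $\|F_r\|_{L^2(\Omega_r)}\le C\epsilon r^{-4}$. Choosing $r=\epsilon^{1/(4+s)}$, we get $\|F\|_{L^2(\Omega)}\le C\epsilon^{s/(4+s)}$. Therefore, with $\theta=\epsilon^{s/(8+2s)}$,
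\[
\int_\Omega(k_1-k_2)^2\le\overline k^2|\{|w_1|<\theta\}\cap\Omega|+\theta^{-2}\int_\Omega F^2\le\overline k^2|\{|w_1|<\theta\}\cap\Omega|+C\theta^2 .
\]
Now \eqref{log} follows from \eqref{sublog}, and \eqref{hol} follows from Proposition \ref{neg} and Chebyshev's inequality.
\end{proof}

\section{Examples of instability}\label{examples}

In this section constants may depend on the example. Suppose that $|w_k|\le\epsilon$ in $B_r(x_0)$, with $x_0\in\overline\Omega$ and $r$ small. Fix a nonnegative $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and let $\widetilde k=k+r\chi((x-x_0)/r)$. The perturbation is bounded in $C^1$. By \eqref{diff} and coercivity,
\begin{equation}\label{bump}
\|\widetilde k-k\|_{L^2(\Omega)}\ge cr^2,\qquad\|w_{\widetilde k}-w_k\|_{H^2(\Omega)}\le C\epsilon .
\end{equation}
It therefore suffices to construct deflections which are very small near one point.

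\subsection{Simple characteristic roots}

We assume the hypotheses of Theorem \ref{aniso}. An approximate real solution can be made exact in the following way. Let $u$ and $k$ be smooth, with $(u,\nabla u)\ne0$, and put
\begin{equation}\label{fix1}
F=(L+k)u,\qquad h=-\frac F{24\,(p(x,\nabla u)+u^4)},\qquad\widehat u=u(1+hu^3).
\end{equation}
The only term of $(L+k)(hu^4)$ without an undifferentiated factor $u$ is $24h\,p(x,\nabla u)$. Hence $(L+k)\widehat u=uE$, where $E$ is a finite sum of products of a smooth coefficient, one derivative of $h$ and three derivatives of $u$, of orders between $0$ and $4$. If $|hu^3|<1$, then
\begin{equation}\label{fix2}
(L+\widehat k)\widehat u=0,\qquad\widehat k=k-E/(1+hu^3).
\end{equation}

\begin{lem}\label{local}
Near $x_0$ there are smooth real functions $k_0>0$ and $u_0$ such that $(L+k_0)u_0=0$, $u_0$ satisfies the bound in \eqref{flat}, and $(u_0,\nabla u_0)\ne0$ except at $x_0$.
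\end{lem}

\begin{proof}
Let $x_0=0$. The symbol $p(0,\cdot)$ is the product of two nonproportional positive quadratic forms. In suitable linear coordinates it is a multiple of $(\mu^2\xi_1^2+\xi_2^2)(\xi_1^2+\mu^2\xi_2^2)$ with $0<\mu<1$. The roots are simple, hence smooth, near $0$. Their isothermal coordinates are smooth solutions of $p(x,\nabla\zeta)=0$ of the form
\[
\zeta_0=x_1+i\mu x_2+O(r^2),\qquad\zeta_1=x_2-i\mu x_1+O(r^2).
\]
Let $\zeta_2=-\zeta_0$, $\zeta_3=-\zeta_1$ and $\vartheta_j=\vartheta-j\pi/2$. For $0<b<1$ put $\phi_j=-\zeta_j^{-b}$ in the sector $|\vartheta_j|\le2\pi/5$. Then $\re\phi_j=-r^{-b}(H(\vartheta_j)+O(r))$, where
\[
H(\vartheta)=\re(\cos\vartheta+i\mu\sin\vartheta)^{-b}=1-b\log|\cos\vartheta+i\mu\sin\vartheta|+O(b^2).
\]
Fix $b$ so small that $H>0$ and
\[
\min_{\pi/3\le|\vartheta|\le2\pi/5}H>\max_{|\vartheta|\le\pi/4}H .
\]
Let $\chi_j$ be an angular cutoff, equal to $1$ for $|\vartheta_j|\le\pi/3$ and supported in $|\vartheta_j|<2\pi/5$. Put $\cM=\max_j\chi_j|e^{\phi_j}|$. For small $r$,
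\begin{equation}\label{dom}
\cM\le e^{-cr^{-b}},\qquad|e^{\phi_j}|\le e^{-cr^{-b}}\cM\quad\text{for }\pi/3\le|\vartheta_j|\le2\pi/5 .
\end{equation}

Next we construct amplitudes. In the coordinate $\zeta=\zeta_j$ the operator $L+1$ has no term $\partial_\zeta^4$. The coefficient $\kappa$ of $\partial_\zeta^3\partial_{\bar\zeta}$ does not vanish, because the root is simple. Therefore, with $\phi=-\zeta^{-b}$,
\[
\kappa^{-1}(\phi')^{-3}e^{-\phi}(L+1)e^\phi=\partial_{\bar\zeta}+\cR .
\]
After Taylor expansion of its coefficients, $\cR$ maps a monomial $\zeta^\sigma\bar\zeta^n$, with $\sigma\in\R$ and $n\ge0$ an integer, to a series of such monomials of degree at least $\sigma+n-1+b$. Let $I\zeta^\sigma\bar\zeta^n=\zeta^\sigma\bar\zeta^{n+1}/(n+1)$. Then $I\cR$ raises degrees by at least $b$. Let $\mathsf a_j,\mathsf a_j'$ be asymptotic (Borel) sums of the formal series $\sum_l(-I\cR)^l1$ and $\sum_l(-I\cR)^l\zeta$. For complex parameters $\mathbf c=(c_j,c_j')$ with $|\mathbf c|\le1$, put
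\[
u=\sum_{j=0}^3\chi_j\re\big((c_j\mathsf a_j+c_j'\mathsf a_j')e^{\phi_j}\big).
\]
Each derivative of $u$ is $O(r^{-C}\cM)$ for some $C$. By construction and \eqref{dom}, each derivative of $(L+1)u$ is $O(r^n\cM)$ for every $n$.

We claim that for some $K$ and almost every $\mathbf c$,
\begin{equation}\label{nondeg}
|u|+|\nabla u|\ge cr^K\cM\qquad\text{for small }r .
\end{equation}
Fix $x$, and let $j$ realize $\cM(x)$, so that $\chi_j=1$ near $x$. The quotient $z=\mathsf a_j'/\mathsf a_j$ satisfies $\nabla z=\nabla\zeta_j+O(r^b)$. As the complex number $t$ varies, $\re(t\mathsf a_je^{\phi_j})$ takes any value at $x$, while $\re(t(z-z(x))\mathsf a_je^{\phi_j})$ vanishes at $x$ and has any gradient there. So the real linear map $\mathbf c\mapsto(u,\nabla u)(x)/\cM(x)\in\R^3$ has a right inverse of norm at most $r^{-C}$. The parameters for which this vector is shorter than $r^K$ thus have measure at most $r^{3K-C}$.

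Take a net of mesh $r^{K+C}$ in the annulus $r\le|x|\le2r$. It has at most $r^{-2K-C'}$ points, with $C,C'$ independent of $K$. For large $K$ the exceptional measures are summable over the points of these nets and over dyadic $r$. The Borel--Cantelli lemma gives \eqref{nondeg} on the nets. The bounds $|\nabla u|+|\nabla^2u|\le r^{-C}\cM$ and $|\nabla\log\cM|\le r^{-C}$ extend it to all points.

Now apply \eqref{fix1} with $k=1$. By \eqref{nondeg}, each derivative of $h$ is $O(r^n\cM^{-3})$ for every $n$. So $hu^3$ and $E$ extend smoothly to $0$ and vanish there to infinite order. Take $u_0=\widehat u$ and $k_0=\widehat k$.
\end{proof}

Fix a small disc $B\Subset\Omega\setminus\{P_0\}$ centred at $x_0$ such that Lemma \ref{local} holds near $\overline B$. Extend $k_0$ from a neighbourhood of $\overline B$ to a smooth positive function on $\overline\Omega$. It remains to connect $u_0$ to the point load.

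\begin{lem}\label{load}
There are a Jordan domain $D\Subset\Omega\setminus\overline B$ containing $P_0$ and a function $g\in H^2_0(D)\cap C^4(\overline D\setminus\{P_0\})$ with the following properties. The curve $\Gamma=\partial D$ is $C^{6,1/2}$, and none of its arcs is $C^7$. Moreover $g\ge c\dist(\cdot,\Gamma)^3$, $\nabla^2g=0$ on $\Gamma$, and
\begin{equation}\label{gad}
Lg=f_0\delta_{P_0}-\rho\quad\text{in }D,\qquad f_0>0,\quad\rho\in C(\overline D),\quad\min\rho>0 .
\end{equation}
\end{lem}

\begin{proof}
Choose affine coordinates in which $P_0=0$ and the principal part at $0$ is $L_0=L_2\Delta$, where $L_2$ is a second order operator with constant positive definite matrix. Let
\[
g_1=-\log r+r^2-\tfrac14r^4-\tfrac34 .
\]
Then $g_1(1)=0$ and $g_1'=-(1-r^2)^2/r$. So $g_1$ is positive in $B_1$ and vanishes exactly to third order on $\partial B_1$. Also $\Delta g_1=-2\pi\delta_0+4-4r^2$, so $L_0g_1=-c_1<0$ away from $0$.

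Subtract from the fundamental solution of $-L_2$ its convolution with a mollifier $\omega\ge0$ which is radial in the metric of $L_2$. After normalization we obtain a compactly supported $\eta\ge0$ of integral one, with $-L_2\eta=c_2(\delta_0-\omega)$ and $c_2>0$. Then $g_1*\eta\in H^2_{\rm loc}$ and
\[
L_0(g_1*\eta)=2\pi c_2(\delta_0-\omega)-c_1 .
\]
As the support of $\omega$ shrinks, $g_1*\eta\to g_1$ smoothly away from $0$. Join $g_1*\eta$ inside to $g_1$ outside by a cutoff in $\{1/2<r<2/3\}$. This gives a positive function $g_2$ satisfying \eqref{gad} for $L_0$ in $B_1$.

After a dilation, $L$ is as close to $L_0$ as we wish on $B_2$. The solution of $Lg_3=L_0g_2$ in $B_{3/4}$ with the Dirichlet data of $g_2$ is then close to $g_2$, uniformly on $B_{3/4}$ and in $C^4$ on $\{1/2\le r\le2/3\}$. Joining $g_3$ to $g_2$ in the same way gives \eqref{gad} for $L$.

Finally, transport this function by a $C^{6,1/2}$ diffeomorphism which is close to the identity, equals it on $B_{3/4}$, and maps $\partial B_1$ to a curve with no $C^7$ arc. The strict inequalities persist.
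\end{proof}

The next lemma is an instance of the regularity of free boundaries, in the spirit of \cite{KNS}.

\begin{lem}\label{free}
Let $(L+k_0)z=0$ near $\Gamma$ outside $D$, with $z$ clamped on $\Gamma$. If $\partial_n^2z=0$ on $\Gamma$, then $\nabla^3z=0$ on $\Gamma$.
\end{lem}

\begin{proof}
By \cite{ADN}, $z$ is $C^{6,1/2}$ up to $\Gamma$. Suppose that $\nabla^3z\ne0$ at a point of $\Gamma$. Take it as the origin, and write $\Gamma$ as $x_2=\phi(x_1)$ with $\phi'(0)=0$. Let $T_j=\partial_1^{3-j}\partial_2^jz$ for $0\le j\le3$. Since $\nabla^2z=0$ on $\Gamma$, we have $T_j=(-\phi')^{3-j}T_3$ there. So near $0$ on $\Gamma$
\[
T_3\ne0,\qquad T_0=T_2^3/T_3^2,\qquad T_1=T_2^2/T_3,\qquad\phi'=-T_2/T_3 .
\]
The relations $\partial_2T_j=\partial_1T_{j+1}$ and the equation form a first order elliptic system for $T$.

Pass to the coordinates $(x_1,x_2-\phi(x_1))$, and differentiate tangentially the system and the conditions on $T_0,T_1$. The derivative $T'$ solves a linear boundary problem whose boundary conditions at $0$ are $T_0'=T_1'=0$. For exponential solutions of the frozen system these are the Dirichlet conditions for $p(0,\nabla)$. So the complementing condition holds near $0$.

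If $T\in C^{l,1/2}$ with $3\le l\le5$, the coefficients of this problem are $C^{l,1/2}$ and its right-hand side is $C^{l-1,1/2}$. Schauder regularity for systems \cite{ADN} gives $T'\in C^{l,1/2}$, and the system then gives $T\in C^{l+1,1/2}$. Thus $\phi'=-T_2/T_3\in C^{6,1/2}$, contrary to the choice of $\Gamma$.
\end{proof}

\begin{lem}\label{dense}
There are $f_n>0$ and nonnegative $\kappa_n\in C^\infty(\overline\Omega)$, equal to $k_0$ on $B$, such that $f_nw_{\kappa_n}\to u_0$ in $L^2(B)$.
\end{lem}

\begin{proof}
Consider the solutions $v$ of $(L+k_0)v=0$ in $\Omega\setminus\overline D$ which are clamped on $\partial\Omega$ and satisfy $v=0$ on $\Gamma$, with arbitrary $\partial_nv\in C^{5,1/2}(\Gamma)$. We first show that they approximate $u_0$ in $L^2(B)$. Let $F\in L^2(B)$ be orthogonal to all of them, and let $z\in H^2_0(\Omega\setminus\overline D)$ solve $(L+k_0)z=F$. Green's formula gives $\int_\Gamma p(x,n)\,\partial_n^2z\,\partial_nv=0$, so $\partial_n^2z=0$ on $\Gamma$. By Lemma \ref{free}, the extension of $z$ by zero to $D$ is a solution in $\Omega\setminus\overline B$. By Proposition \ref{small} it vanishes there. Thus $z\in H^2_0(B)$ and $\int_BFu_0=0$, as required.

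It remains to approximate one such $v$. Extend it to a function of class $C^4$ near $\overline D$, extend $g$ by zero, and put $W=v+Mg$ with $M$ large. Let $\mathcal H=\{\varphi\in H_0^2(\Omega):\varphi=0\text{ on }\Gamma\}$. For $\varphi\in\mathcal H$,
\[
\int_\Omega\PP\nabla^2W\cdot\nabla^2\varphi+\int_{\Omega\setminus D}k_0W\varphi+\int_D\rho_M\varphi=Mf_0\varphi(P_0),
\]
where $\rho_M=M\rho-Lv$ satisfies $0\le\rho_M\le CM$.

With $t=\dist(\cdot,\Gamma)$ we have $W\ge cMt^3-Ct$ in $D$. So $W>0$ where $t\ge\varepsilon:=C'M^{-1/2}$. Let $\Pi$ be the projection onto $\{t=\varepsilon\}$ along the normals to $\Gamma$. Define a nonnegative measure $\mu$ on $D\cap\{t\ge\varepsilon\}$ by
\[
\int\varphi\,d\mu=\int_{D\cap\{t\ge\varepsilon\}}\rho_M\varphi+\int_{D\cap\{t<\varepsilon\}}\rho_M\frac t\varepsilon\,\varphi\circ\Pi .
\]
For $\varphi\in\mathcal H$, on almost every normal $|\varphi-\frac t\varepsilon\varphi\circ\Pi|\le\varepsilon^{3/2}\|\partial_t^2\varphi\|_{L^2(0,\varepsilon)}$. Hence
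\[
\Big|\int_D\rho_M\varphi-\int\varphi\,d\mu\Big|\le CM\varepsilon^{5/2}\|\varphi\|_{H^2}\le CM^{-1/4}\|\varphi\|_{H^2}.
\]
Let $\kappa$ be the finite nonnegative measure $k_0\mathbf 1_{\Omega\setminus D}\,dx+W^{-1}\mu$. By coercivity, $W$ lies within $CM^{-1/4}$ in $H^2$ of the solution in $\mathcal H$ with coefficient $\kappa$ and force $Mf_0$.

That solution is the uniform limit, as $j\to\infty$, of the solutions in $H^2_0(\Omega)$ with the penalized coefficients $\kappa+j\,ds|_\Gamma$. Since $H_0^2(\Omega)$ embeds compactly in $C(\overline\Omega)$, solutions converge uniformly when their nonnegative coefficients converge weakly as measures. So $\kappa+j\,ds|_\Gamma$ can be replaced by smooth nonnegative functions equal to $k_0$ on $B$. As $W=v$ on $B$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aniso}]
By interior regularity, $f_nw_{\kappa_n}\to u_0$ smoothly on compact subsets of $B$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $x_0$, and put $u=\chi u_0+(1-\chi)f_nw_{\kappa_n}$. In $B$, the function $(L+k_0)u$ is supported in a fixed compact annulus and tends to zero smoothly. On that annulus $|u|+|\nabla u|\ge c$ for large $n$. Apply \eqref{fix1}--\eqref{fix2} there, leaving $u$ and $\kappa_n$ unchanged elsewhere. For large $n$ we obtain a smooth $k\ge0$ with $f_nw_k=\widehat u$, and $\widehat u=u_0$ near $x_0$. This proves \eqref{flat}. The last claim follows from \eqref{bump}.
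\end{proof}

\subsection{A boundary of class $C^1$}

Let $L=\Delta^2$. All domains below are symmetric, and all functions are even, with respect to the $x_1$-axis. Fix a smooth bounded domain which coincides with $\{x_1>0\}$ in $B_2$, and a point $P_0$ of it on the axis, outside $\overline B_2$. A \emph{configuration} consists of a smooth coefficient $k>1/2$ and of a domain $\Omega$ obtained by replacing the part in $B_1$ with $\{|\vartheta|<\omega(r)/2\}$. Here $\omega(r)$ is smooth and equals $\pi$ near $r=1$. Near $r=0$ it equals a constant $\omega\in(2,3\pi/2)$, called the \emph{angle}.

Let $H_\nu$ be the completion of the even test functions in the norm $\tn\cdot_\nu$ of \eqref{norms}, on $\Omega$ or on the sector $\Sigma=\{|\vartheta|<\omega/2\}$. A configuration has \emph{order} $\nu$ if $w_k\in H_\nu(\Omega)$. By Hardy's inequality it always has order $1$.

We recall Kondrat'ev's theory \cite{Ko,KMR}. The even clamped biharmonic functions $r^\lambda Y(\vartheta)$ in $\Sigma$ with $\re\lambda\ge1$ correspond to the \emph{exponents}
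\begin{equation}\label{expo}
\lambda=1+\xi/\omega,\qquad\sin\xi=\sigma\xi,\quad\re\xi>0,\qquad\sigma=-\frac{\sin\omega}\omega .
\end{equation}
Call $\nu\ge1$ \emph{regular} if it is not the real part of an exponent. For regular $\nu$, the operator $\Delta^2:H_\nu(\Sigma)\to H_{2-\nu}(\Sigma)^*$ has a bounded inverse $\cS_0$, and $\mathcal A=\Delta^2+k:H_\nu(\Omega)\to H_{2-\nu}(\Omega)^*$ is Fredholm. Let $\nu<\nu'\le\nu+4$ be regular. Near $0$, a solution in $H_\nu$ is the sum of terms belonging to the exponents with $\nu<\re\lambda<\nu'$ and of a remainder in $H_{\nu'}$. A simple root of \eqref{expo} contributes one term $c\,r^\lambda Y$, and $c$ depends continuously on the solution and on $k$.

We change the angle as follows. Fix a smooth cutoff $\chi(r)$ equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$. Given $\omega'$ and a small $\varrho$, let $\Omega^\varrho$ correspond to $\omega(r)+(\omega'-\omega)\chi(r/\varrho)$. We identify $\Omega^\varrho$ with $\Omega$ by rescaling $\vartheta$. The bilinear form of $\Delta^2+k$ on $\Omega^\varrho$ then defines an operator $\mathcal A+\cR_\varrho$, where $\cR_\varrho$ involves only integrals over $B_\varrho$. As a map $H_\nu\to H_{2-\nu}^*$, $\cR_\varrho$ is continuous in $\varrho$ and has norm at most $C|\omega'-\omega|$.

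\begin{lem}\label{move}
Let $(\omega,\nu)$ range in a compact set of pairs with $\nu>1$ regular. There is $\eta_0>0$ with the following property. If a configuration has angle $\omega$ and order $\nu$, and $|\omega'-\omega|\le\eta_0$, then for all small $\varrho$ there is a configuration $(\Omega^\varrho,k^\varrho)$ of order $\nu$. Its deflection $w^\varrho\in H_\nu$ is continuous in $\varrho$. As $\varrho\to0$, $k^\varrho\to k$ smoothly and $w^\varrho\to w$ uniformly.
\end{lem}

\begin{proof}
Choose a small disc $D$ centred on the axis near $P_0$, with $P_0\notin\overline D$ and $w>0$ on $\overline D$. The operator $\mathcal A$ is injective, since $H_\nu\subset H_0^2$. By unique continuation, no nonzero element of the kernel of its adjoint vanishes on $D$. So its range has a finite dimensional complement $\mathcal Z\subset C_c^\infty(D)$. Write each functional as $F=\mathcal A\cS F+\mathcal TF$, with $\mathcal TF\in\mathcal Z$.

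Let $\chi_0$ be a fixed cutoff equal to $1$ near $0$ and supported where $\Omega$ coincides with $\Sigma$. If $F$ is supported in $\overline B_\varrho$, then $\mathcal A\chi_0\cS_0F=F+\mathcal CF$, where $\mathcal C=([\Delta^2,\chi_0]+k\chi_0)\cS_0$ is compact. Bounded families of such $F$ tend weakly to zero as $\varrho\to0$. Hence, on these functionals,
\begin{equation}\label{param}
\|\cS-\chi_0\cS_0\|\to0\qquad\text{as }\varrho\to0 .
\end{equation}
So $\|\cR_\varrho\cS\|\le1/2$ on them for small $\varrho$, provided $\eta_0$ is small in terms of $\|\cS_0\|$ alone. This norm is locally bounded in $(\omega,\nu)$. Put
\begin{equation}\label{neum}
F_\varrho=(I+\cR_\varrho\cS)^{-1}\cR_\varrho w,\qquad w^\varrho=w-\cS F_\varrho .
\end{equation}
Then $F_\varrho\to0$, and $(\mathcal A+\cR_\varrho)w^\varrho=\delta_{P_0}+\mathcal TF_\varrho$. We take $k^\varrho=k-\mathcal TF_\varrho/w^\varrho$.
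\end{proof}

Let $\sigma_n$ be the value of $\sin\xi/\xi$ of largest modulus on $[n\pi,(n+1)\pi]$, $n\ge1$. Its sign is $(-1)^n$, and $|\sigma_n|\le1/(n\pi)$. It corresponds in \eqref{expo} to a unique angle $\omega_n\in(2,3\pi/2)$, and $\omega_n\to\pi$.

\begin{lem}\label{pump}
A configuration of angle $\pi$ and order $n+\frac12$ can be turned into one of angle $\pi$ and order $n+\frac32$ by finitely many applications of Lemma \ref{move}. Each $\varrho$ can be taken arbitrarily small, and all the angles used lie within $2|\omega_n-\pi|$ of $\pi$.
\end{lem}

\begin{proof}
Let $(-1)^n\sigma\ge0$. Taking real parts, we see that $\sin\xi=\sigma\xi$ has no root with $\re\xi=(n-\frac12)\pi$ or $\re\xi=(n+\frac32)\pi$. So
\[
\nu_-(\omega)=1+(n-\tfrac12)\pi/\omega,\qquad\nu_+(\omega)=1+(n+\tfrac32)\pi/\omega
\]
are regular, and $\nu_+-\nu_-<4$. By continuation from $\sigma=0$, exactly two roots lie between the two lines. They are real and distinct if $|\sigma|<|\sigma_n|$, and nonreal and conjugate if $|\sigma|>|\sigma_n|$.

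Put $\nu_\pm=\nu_\pm(\omega_n)$. Choose $\omega,\omega'$ very close to $\omega_n$, so that the two exponents are nonreal for $\omega$ and real, $\lambda_1<\lambda_2$, for $\omega'$. By small steps which keep the order $\nu_-(\cdot)$ we reach the angle $\omega$. Then, near $0$, $w=\re(c\,U)+w'$, where $U=r^\lambda Y$, $\im\lambda\ne0$, $c$ is complex and $w'\in H_{\nu_+}$.

We claim that we can pass to the angle $\omega'$ with an order larger than $\lambda_1$. If $c=0$, use Lemma \ref{move} with $\nu_+$. Otherwise use it with $\nu_-$. Let $\kappa(\varrho)$ be the coefficient of $w^\varrho$ belonging to $\lambda_1$. It is real and continuous, and we need a zero of it.

Given $z$ with $|z|=|c|$, let $\varrho\to0$ along a sequence with $c\varrho^{i\im\lambda}=z$. Operator norms from $H_\nu$ to $H_{2-\nu}^*$, and back, are invariant under the natural rescaling. So \eqref{param} and \eqref{neum} show that $\varrho^{-\re\lambda}w^\varrho(\varrho\,\cdot)$ converges, in the norm of $H_{\nu_-}$ on bounded sets, to
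\[
W_z=\re(zU)-\cS_0(I+\cR\cS_0)^{-1}\cR\re(zU).
\]
Here $\cR$ is the operator $\cR_1$ on $\Sigma$ with $k=0$, and $\cS_0$ is taken with the index $\nu_-$. We have $(\Delta^2+\cR)W_z=0$, and $W_z$ has finite $H_{\nu_+}$ norm near infinity. For $z\ne0$ we have $W_z\ne0$, because $\re(zU)\notin H_{\nu_-}(\Sigma)$.

For $|\omega'-\omega|$ small, $\Delta^2+\cR$ is injective on $H_{\nu_+}(\Sigma)$. So the coefficients of $W_z$ belonging to $\lambda_1$ and $\lambda_2$ cannot both vanish. They are real linear in $z$, and therefore define an isomorphism onto $\R^2$. In particular the first one takes both signs on the circle $|z|=|c|$. Hence $\kappa$ has arbitrarily small zeros, which proves the claim.

Finally we return to the angle $\pi$ by small steps, keeping the order between the two real exponents. At $\omega=\pi$ these are $n+1$ and $n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
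Start from $\omega\equiv\pi$ and $k\equiv1$. This configuration has order $3/2$, since the first exponent is $2$. Apply Lemma \ref{pump} for $n=1,2,\dots$. After the $n$-th application $|w|\le C_n|x|^{n+3/2}$, so there is $r_n<1/n$ with $\sup_{B_{r_n}}|w|<r_n^n$. At the $j$-th use of Lemma \ref{move}, choose $\varrho<1/j$ so small that all the strict inequalities obtained so far persist, and that $k$ changes by less than $2^{-j-2}$ in $C^j$.

The coefficients converge to a smooth $k>1/2$. The limit opening satisfies $|\omega(r)-\pi|+r|\frac{d\omega}{dr}|\to0$ as $r\to0$, so the limit domain $\Omega$ is $C^1$. The deflections are bounded in $H^2(\R^2)$. Any weak limit vanishes outside $\Omega$ and solves the equation in $\Omega$, so it equals $w_k$. Thus $\sup_{B_{r_n}}|w_k|\le r_n^n$ for all $n$. By \eqref{bump} there are coefficients $k_n$, bounded in $C^1$, with $\|k_n-k\|_{L^2(\Omega)}\ge cr_n^2$ and $\|w_{k_n}-w_k\|_{L^2(\Omega)}\le Cr_n^n$.
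\end{proof}

\end{document}
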